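\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\br}{\mathbf r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Abundance of co-orbital Lagrangian tori]{On the co-orbital motion in the three-body problem: abundance of Lagrangian tori of tadpole and horseshoe type}
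\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two small bodies which share an orbit around a planet may librate near an equilateral configuration, or exchange their orbits periodically, as Janus and Epimetheus do. Niederman, Pousse and Robutel obtained 2-dimensional invariant tori of the second kind in the planar three-body problem, next to the $L_3$-separatrix. We prove that, in the planar and in the spatial problem and for any ratio of the two small masses, Lagrangian invariant tori fill the quasi-circular co-orbital region up to a set of arbitrarily small relative measure. The result is uniform in the amplitude of libration. It covers the tadpole orbits, and the horseshoe orbits down to a minimal distance of order $\eps^{1/3}|\ln\eps|^{2/3}$, where $\eps$ is the relative mass of the pair. This is the Hill radius up to a logarithmic factor. We also obtain 2-dimensional elliptic tori over the same range. No computer assistance is used.
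\end{abstract}

\maketitle

\section{Introduction}

Two planets are co-orbital when they revolve around a central body with the same mean period. For quasi-circular orbits this happens in two ways. On a tadpole orbit, the difference of the mean longitudes librates around $\pm60^\circ$, as for the Trojan asteroids. On a horseshoe orbit it librates around $180^\circ$, and at each close approach the inner body becomes the outer one. Saturn's moons Janus and Epimetheus move in this second way, and come within a few degrees of each other.

Horseshoe orbits were predicted by \cite{Br}. Approximate theories are due to \cite{DM} and \cite{YCSY} and, for the close approach, to \cite{HP} and \cite{Na}. \cite{CH} studied these orbits rigorously in the three-body problem, for minimal distances $\eps^\alpha$ with $0<\alpha<1/5$. A global integrable approximation was introduced by \cite{RP}. It is valid over finite times outside the Hill sphere, whose radius is of order $\eps^{1/3}$ \citep{RNP,PA}.

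Results for infinite times rest on KAM theory. The planetary theorems of \cite{Ar2}, \cite{Fe} and \cite{CP2} do not apply in the 1:1 resonance. In the restricted problem, \cite{Le} found quasi-periodic orbits near the equilateral equilibria. For the planar planetary problem, \cite{NPR} constructed 2-dimensional elliptic tori of horseshoe type, at a distance from the $L_3$-separatrix which is a power of $\eps$. They left open the existence of Lagrangian tori, and proposed to treat larger horseshoes, large tadpoles and the spatial problem. Independently, \cite{CPY} obtained 4-dimensional tori in the planar problem, in the regime of Cors and Hall and with the help of a computer. More recent works concern chaotic co-orbital motions in the restricted problem \citep{BGG} and inclined periodic orbits \citep{PR}.

In the present paper we answer these four questions of \cite{NPR}, and we show that the Lagrangian tori occupy most of the quasi-circular co-orbital region. To our knowledge, neither a measure estimate of this kind nor the spatial case was known.

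The proof has three ingredients. First, we use the position along the libration curve as a time. The problem becomes a time-periodic one whose bounds are uniform in the amplitude, and which is governed by a single function $\cA$, the area enclosed by the curve. Second, $\cA$ is analytic, so that its torsion need only be computed in one limit for each family of orbits. We use Hill's limit for the horseshoes. For the tadpoles we use the separatrix, as \cite{NPR} did for their frequencies. Third, we apply a KAM theorem twice, once to the secular angles and once to all the angles. Treating the time scales in turn is an idea of \cite{Ar2}; see also \cite{CP1}.

The main results (Theorems \ref{main} and \ref{main2}) are stated at the end of Section \ref{sec:tori}. Section \ref{sec:not} fixes notations. The Hamiltonian is reduced in Section \ref{sec:red}, and KAM theory is applied in Section \ref{sec:kam}. Section \ref{sec:com} discusses what remains open. The technical statements are proved in Appendix \ref{app}.

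\section{Co-orbital tori in the planetary problem}\label{sec:tori}

\subsection{Canonical heliocentric coordinates}
The central mass and the gravitational constant are equal to $1$. The planets have masses $\eps m_1$ and $\eps m_2$, where $m_1,m_2>0$ are fixed and $m_1+m_2=1$. We set $\mu=m_1m_2$. With heliocentric positions $\br_j$ and rescaled barycentric momenta $\tilde\br_j$, the Hamiltonian is
\[
H=\sum_{j=1,2}\Big(\frac{\|\tilde\br_j\|^2}{2m_j}-\frac{m_j}{\|\br_j\|}\Big)+\eps\Big(\frac{\|\tilde\br_1+\tilde\br_2\|^2}{2}-\frac{\mu}{\|\br_1-\br_2\|}\Big).
\]
This is the Hamiltonian of \cite{NPR}, with the terms grouped so that the Keplerian part $H_K$ (the first sum) does not depend on $\eps$. We write
\[
H=H_K+\frac\eps2(m_1^2+m_2^2)-\eps\mu P,\qquad
P=\frac1{\|\br_1-\br_2\|}-\frac{\|\tilde\br_1+\tilde\br_2\|^2-m_1^2-m_2^2}{2\mu}.
\]
All negative energies are equivalent by scaling, and we work on the level
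\[
H=E_\eps:=-\tfrac12+\tfrac\eps2(m_1^2+m_2^2).
\]

\subsection{Poincar\'e complex variables}
Let $a_j,e_j,\lambda_j,\varpi_j$ be the semi-major axis, the eccentricity, the mean longitude and the longitude of the pericenter of planet $j$. Put
\[
\Lambda_j=m_j\sqrt{a_j},\qquad G_j=\Lambda_j\sqrt{1-e_j^2},\qquad x_j=\sqrt{\Lambda_j-G_j}\,e^{i\varpi_j}.
\]
In the planar problem we set $n=2$ and $x=(x_1,x_2)$.

In the spatial problem we restrict ourselves, without loss of generality, to the invariant symplectic manifold where the total angular momentum is vertical. Let $\cC$ be its length. The two orbital planes then meet along a horizontal line, of longitude $\Omega$. We set
\[
n=3,\qquad x_3=\sqrt{G_1+G_2-\cC}\,e^{i\Omega},\qquad x=(x_1,x_2,x_3).
\]
These are Jacobi's coordinates in regularized form \citep[compare][]{CP2}. The mutual inclination $J$ satisfies $\cC^2=(G_1+G_2)^2-4G_1G_2\sin^2(J/2)$. Hence, if two vectors of the two orbital planes are represented by complex numbers $u_1,u_2$, their scalar product is
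\begin{equation}\label{scal}
\re(u_1\bar u_2)-\frac{2G_1+2G_2-|x_3|^2}{2G_1G_2}\,\im(u_1\bar x_3)\im(u_2\bar x_3).
\end{equation}
In particular $H$ is analytic at $x=0$, away from collisions. In both problems the symplectic form is $\sum\rd\Lambda_j\wedge\rd\lambda_j+\bom_x$, where $\bom_x=-\sum\rd|x_j|^2\wedge\rd\arg x_j$. There are $n+2$ degrees of freedom.

\subsection{The 1:1 resonance}
For $\zeta=\lambda_1-\lambda_2\in(0,2\pi)$, define canonical pairs $(L,\lambda)$ and $(Z,\zeta)$ by
\[
\Lambda_1=m_1L+Z,\qquad\Lambda_2=m_2L-Z,\qquad\lambda=\lambda_2+m_1\zeta\in\TT.
\]
The angular momentum is $\cC=L-|x|^2$. It generates the \emph{rotations} $(\lambda,x)\mapsto(\lambda+\tau,e^{i\tau}x)$. For circular coplanar orbits, $H-E_\eps$ is approximately $L-1-\eps\mu\fh$, where
\[
\fh(Z,\zeta)=\frac{3Z^2}{2\eps\mu^2}+W(\zeta),\qquad W(\zeta)=\frac1{2\sin(\zeta/2)}-\cos\zeta .
\]
The minimum $1/2$ of $\fh$ is reached at the equilateral equilibria $L_4$ and $L_5$. The level $3/2$ is the separatrix of the collinear equilibrium $L_3$. For $1/2<h<3/2$, the level $\{\fh=h\}$ consists of two tadpole curves. For $h>3/2$ it is a horseshoe curve, along which the minimal distance between the planets is of order $1/h$.

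We study the shells
\[
\cR_\eps(h,r)=\{H=E_\eps,\ \ h<\fh<2h,\ \ |x|<r/h\},\qquad h\ge1/2,
\]
on the sheet of the energy level where $L$ is close to $1$. Thus $r$ compares the eccentricities and the inclination with the minimal distance. The shells carry the Liouville measure.

\subsection{Invariant tori for the full Hamiltonian}
By a \emph{co-orbital torus} we mean a real-analytic embedded torus in $\{H=E_\eps\}$ with the following properties. It is invariant under the flow and under the rotations. The flow on it is analytically conjugate to a linear flow. Finally, along its orbits the point $(Z,\zeta)$ turns forever in an annular neighborhood of a tadpole or horseshoe curve.

\begin{theorem}\label{main}
Fix $m_1,m_2$, and consider the planar or the spatial problem. There is $c_0>0$ with the following property. For every $\theta>0$ there is $r_0>0$, and for every $r\in(0,r_0]$ there is $\eps_0>0$, such that if $0<\eps<\eps_0$ and
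\begin{equation}\label{range}
\frac12\le h\le c_0\,\eps^{-1/3}|\ln\eps|^{-2/3},
\end{equation}
then a proportion at least $1-\theta$ of $\cR_\eps(h,r)$ is covered by Lagrangian co-orbital tori, of dimension $n+2$.

On each of these tori $|x|\le2r/h$, and the oscillation of $\fh$ is at most $\theta h$. The $n+1$ frequencies of its quotient by the rotations are Diophantine.
\end{theorem}

Note that $r$ does not depend on $\eps$, and that neither $r_0$ nor $\eps_0$ depends on $h$. The next statement concerns tori of the kind found by \cite{NPR}.

\begin{theorem}\label{main2}
For every $\theta>0$ there are $\eps_0,C>0$ such that the following holds for $0<\eps<\eps_0$ and $h$ as in \eqref{range}. For all $h_0\in[h,2h]$ outside a set of length $\theta h$, each component of $\{\fh=h_0\}$ gives rise to a 2-dimensional, normally elliptic co-orbital torus with rationally independent frequencies. On this torus
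\[
\cC=1+\eps\mu h_0,\qquad|\fh/h_0-1|\le C\sqrt{\eps h^3},\qquad|x|\le C\sqrt{\eps h}.
\]
\end{theorem}

\section{Notations}\label{sec:not}

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants depend only on the masses until Section \ref{sec:mech}. From there on they also depend on a set of levels $\cE$. They never depend on $\eps$, $r$ or the level.

A function of $X\in\CC^n$ is called holomorphic if it is so in $(X,\bar X)$, regarded as independent variables. Hamiltonians and transformations are real for real arguments. Time-dependent Hamiltonians are continuous and $1$-periodic in the time $t$; no further regularity in $t$ is used.

Let $\chi$ be $1$-periodic and $C^1$ in $t$, and let $\Phi^\tau$ be the Hamiltonian flow of $\chi(\cdot,t)$ with $t$ frozen. The \emph{Lie transformation} $\Phi=\Phi^1$ changes a Hamiltonian $F$ into
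\begin{equation}\label{lie}
F\circ\Phi-\int_0^1(\partial_t\chi)\circ\Phi^\tau\,\rd\tau .
\end{equation}

\section{Reduction of the Hamiltonian}\label{sec:red}

\subsection{A collisionless domain}
To study the level $\fh=1/d$, where $0<d<2$, we set
\[
\eta=\sqrt{\frac{3\eps}{2d^3}},\qquad\kappa=\frac23\mu\eta d^2,\qquad
L=1+\kappa I,\quad Z=\frac\kappa dp,\quad\zeta=dq,\quad x=d\sqrt{\frac{2\mu}3}\,X .
\]
Then $\kappa\eta=\eps\mu/d$. After division by $\kappa$, the symplectic form and $H-E_\eps$ become
\[
\rd I\wedge\rd\lambda+\rd p\wedge\rd q+\eta^{-1}\bom_X\qquad\text{and}\qquad I+\eta K .
\]
The second expression defines $K$. Moreover
\[
d\,\fh=U_d(p,q):=p^2+d\,W(dq),\qquad \cC=1+\kappa\big(I-|X|^2/\eta\big).
\]
The small parameter is $\eta$, and we always assume that it is small enough. In particular $\eta\gtrsim\eps^{1/2}$ and $d\ge\eps^{1/3}$.

Let $\cU_\rho$ be the complex neighborhood of width $\rho$ of the set $\{I=0,\ \lambda\in\TT,\ U_d=1,\ X=0\}$. We put
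\[
D=2\sin(\zeta/2),\qquad w=d^2/|D|^2,\qquad V_d(q,\lambda,X)=d\,P\big|_{L=1,\,Z=0}.
\]
The weight $w$ is of order $1$ at the closest approach, and decays quadratically away from it.

\begin{lemma}[Estimates on $K$]\label{lem:K}
There is $\rho>0$ such that $K$ is holomorphic on $\cU_\rho$, where $d^2\lesssim w\lesssim1$ and $|\nabla\ln w|\lesssim1$. On this domain $K=-p^2-V_d+K_1(I,p)+K_2$, with $V_d|_{X=0}=d\,W(dq)$ and
\[
V_d-d\,W(dq)\lesssim w,\qquad K_1\lesssim\eta d+d^2|I|^2,\qquad K_2\lesssim\eta w .
\]
\end{lemma}

It follows that, for small $r$ and $\eta$, the shell $\cR_\eps(h,r)$ is a graph over the variables $(\lambda,Z,\zeta,x)$, on which $\partial_LH=1+O(\eta)$. So its Liouville measure is the Lebesgue measure in these variables, up to a factor between $1/2$ and $2$.

\subsection{First averaging}
Let $\overline V_d$ be the average of $V_d$ over $\lambda$. The next result is a weighted version of a theorem of \cite{Ne}.

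\begin{theorem}[First Averaging Theorem]\label{th:av}
There are $c_1>0$ and a symplectic map $\Upsilon:\cU_{\rho/2}\to\cU_\rho$, which is $O(\eta)$-close to the identity, commutes with the rotations and preserves $\cC$, such that
\[
(I+\eta K)\circ\Upsilon=I+\eta\big(-p^2-\overline V_d+K_1+K_3+R\big).
\]
Here $K_3$ does not depend on $\lambda$, $K_3\lesssim\eta w$ and $R\lesssim e^{-c_1/\eta}$.
\end{theorem}

\subsection{The libration angle as a time}\label{sec:mech}
For $h\in(1/2,\infty)\setminus\{3/2\}$ and small $X$, let $\cA(h,X)$ be the area enclosed by the curve $p^2+\overline V_1(\zeta,X)=h$ which continues a given component of $\{p^2+W=h\}$. It is real-analytic, and invariant under $X\mapsto e^{i\tau}X$. Since $\overline V_d(q,X)=d\,\overline V_1(dq,dX)$, the corresponding area for $p^2+\overline V_d=\ell$ is
\begin{equation}\label{scale}
\cA_d(\ell,X)=d^{-1/2}\cA(\ell/d,dX).
\end{equation}

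From now on $\cE$ is a closed, possibly unbounded, subset of $\RR$ contained in $(1/2,\infty)\setminus\{3/2\}$. We assume that $1/d\in\cE$. Let $\Sigma_d$ be a component of $\{U_d=1\}$, and let $s$ be its arc length. We use the coordinates of Theorem \ref{th:av}, and put $\ell=I/\eta$.

\begin{theorem}[Time-periodic Reduction]\label{th:per}
There is $\rho_1>0$ such that the part of the energy level near $\Sigma_d$ where $|\ell-1|,|X|<\rho_1$ has coordinates $(\ell,\lambda,X,t)$. Here $t\in\RR/\ZZ$ is a reparametrization of $s$. Up to a change of time, the orbits are those of the Hamiltonian
\[
\cG=\eta\,\cG_0(\ell,t)+\eta\,\cG_1(\ell,X,t)+R_1(\ell,\lambda,X,t)
\]
for the form $\eta^2\rd\ell\wedge\rd\lambda+\bom_X$. The three terms are invariant under the rotations, and $\cG_1|_{X=0}=0$. These terms and $\cA_d$ are holomorphic for $|\ell-1|,|X|,|\im\lambda|<\rho_1$, where
\begin{gather*}
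\cG_0\lesssim d^{-2},\qquad\cG_1\lesssim1,\qquad R_1\lesssim d^{-2}e^{-c_1/\eta},\qquad\int_0^1(\cG_0+\cG_1)\,\rd t=\cA_d+O(\eta),\\
\cA_d(\ell,0)\lesssim1/d,\qquad\cA_d(\ell,X)-\cA_d(\ell,0)\lesssim1 .
\end{gather*}
Finally $U_d=\ell+O(|X|+\eta)$, and the Liouville measure is comparable to a constant multiple of $\rd\ell\,\rd\lambda\,\rd X\,\rd s$.
\end{theorem}

The rotations correspond to the first integral $\eta^2\ell-|X|^2$ of $\cG$.

\subsection{The normal frequencies and the torsion}
The quadratic part of $\cA(h,\cdot)$ is a Hermitian form. Let $g(h)\in\RR^n$ be the vector of its eigenvalues. In an orthonormal eigenbasis, put $\Gamma_j=|X_j|^2$, and let $Q_h(\Gamma)$ be the average of the quartic part over the arguments of the $X_j$. Define
\[
\cN(h,\Gamma)=\cA(h,0)+g(h)\cdot\Gamma+Q_h(\Gamma),\qquad\Pi=\{\Gamma\in\RR^n:\textstyle\sum\Gamma_j=0\}.
\]
We define $\cN_d(\ell,\Gamma)$ in the same way from $\cA_d$. A level $h$ is \emph{non-degenerate} if, for each component:
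\begin{enumerate}
\item[(N1)] $m\cdot g(h)\ne0$ for all $m\in\ZZ^n\cap\Pi$ with $0<\sum|m_j|\le4$;
\item[(N2)] the Hessian form of $\cN$ at $(h,0)$ has non-degenerate restrictions to each of $\{0\}\times\Pi$, $\RR\times\Pi$ and $\RR\times\{0\}$.
\end{enumerate}
Let $M_d(\ell_0)$ be the Hessian form of $\cN_d$ at $(\ell_0,0)$ in the variables $(\ell/\sqrt d,\Gamma)$.

\begin{theorem}[Non-degeneracy]\label{th:nd}
There is a countable compact set $\cS\supset\{1/2,3/2\}$ such that all the levels in $(1/2,\infty)\setminus\cS$ are non-degenerate. If $\cE\cap\cS=\emptyset$, these conditions are uniform. That is, for $1/d\in\cE$ and $\ell_0$ in a fixed neighborhood of $1$, the divisors (N1) of $\cN_d$ are $\gtrsim1$ in modulus, $M_d(\ell_0)$ is bounded, and its three restrictions have bounded inverses.
\end{theorem}

\subsection{Second averaging}
Assume from now on that $\cE\cap\cS=\emptyset$.

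\begin{theorem}[Second Averaging Theorem]\label{th:nf}
There are $\rho_2>0$ and a time-periodic symplectic map
\[
(\ell,\lambda,X)\mapsto\big(\ell,\ \lambda+S(\ell,X,t),\ X'(\ell,X,t)\big),
\]
holomorphic for $|\ell-1|,|X|<\rho_2$, with $S\lesssim1/\eps$ and $|X'|<\rho_1$. It commutes with the rotations and preserves $|X|^2$. It changes $\cG-R_1$ into
\[
\eta\big(\cN_d(\ell,\Gamma)+O(|X|^6+\eta)\big),
\]
where the remainder is independent of $\lambda$ and invariant under the rotations.
\end{theorem}

The shift $S$ is large, so that $R_1$ is not controlled on this complex domain. It will be controlled on a much thinner one.

\section{Application of KAM theory}\label{sec:kam}

\subsection{A KAM theorem for time-periodic systems}
We need a version of the iteration of \cite{Ar1} which is uniform for a small twist, and which can be stopped after finitely many steps. Consider actions $J=(J',J'')\in\RR^k\times\RR^{k'}$ and conjugate variables $(\varphi,\psi)$. Here $\varphi\in\TT^k$, and $\psi$ lies in $\RR^{k'}$ or in $\TT^{k'}$. The Hamiltonians do not depend on $\psi$. For a compact set $A$ of real actions, put
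\[
\mathcal D(A,\varrho,\sigma)=\{\dist(J,A)<\varrho,\ |\im\varphi|<\sigma\}.
\]

\begin{theorem}\label{th:kam}
There are $a,\nu\ge1$ and $\gamma_*>0$, depending only on $k$ and $k'$, with the following property. Let $0<\alpha\le1$, $0<\gamma\le\gamma_*$ and $\operatorname{diam}A\le1/\gamma$. Let $N(J)$ and $f(J,\varphi,t)$ be holomorphic on $\mathcal D(A,\gamma,\gamma)$, with $|\partial^2N|\le1/\gamma$ and $|f|\le\gamma^\nu$. Assume that $\omega=\partial_{J'}N$ satisfies
\begin{equation}\label{twist}
\gamma|J-\tilde J|\le|\omega(J)-\omega(\tilde J)|\le|J-\tilde J|/\gamma\qquad\text{for }J,\tilde J\in A\text{ with }J''=\tilde J''.
\end{equation}
Put $\gamma_j=2^{-j}\gamma$ and $\xi_j=\gamma^{\nu(3/2)^j}$. Then there are compact sets $A=A_0\supset A_1\supset\cdots$, whose intersection $A_\infty$ satisfies $\meas(A\setminus A_\infty)\le\gamma$, such that:
\begin{enumerate}
\item[(i)] On $\mathcal D_j=\mathcal D(A_j,\gamma_j^a,(\gamma+\gamma_j)/2)$ there is a time-periodic symplectic map $\Phi_j$ which changes $\alpha(N+f)$ into $\alpha(N_j(J)+f_j)$. It is $\gamma$-close to the identity, preserves $J''$ and commutes with the translations of $\psi$. Moreover $|f_j|\le\xi_j$, $|\partial^2N_j|\le2/\gamma$, and $\nabla(N_j-N)$ is $\gamma^2$-Lipschitz on $A_j$.
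\item[(ii)] For $J\in A_\infty$, the maps $\Phi_j(J,\cdot,\cdot,t)$ converge to analytic Lagrangian embeddings, which send linear motions to solutions of $\alpha(N+f)$. The frequency $\omega_\infty$ of $\varphi$ satisfies $\dist(m\cdot\omega_\infty,2\pi\ZZ)\ge c|m|^{-\tau}$ for all $m\in\ZZ^k\setminus\{0\}$ and some $c,\tau>0$. If $\psi\in\TT^{k'}$, then for each $t$ the union of these tori has measure at least $(2\pi)^{k+k'}\meas A_\infty$.
\end{enumerate}
\end{theorem}

We can now choose $c_0$. If $h$ satisfies \eqref{range} and $1/d\in[h,2h]$, then $\eta\le\sqrt{12}\,c_0^{3/2}/|\ln\eps|$. Let $\nu$ be the exponent of Theorem \ref{th:kam} for $(k,k')=(n,1)$. We take $c_0$ so small that
\begin{equation}\label{c0}
e^{-c_1/\eta}\le\eps^{4\nu+10}.
\end{equation}
This choice depends only on the masses.

\subsection{Proof of Theorem \ref{main}}
Until Step 5, $r$ is a bound on $|X|$, and $\theta'>0$ is a fixed small number.

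\medskip\noindent\emph{Step 1: windows.} We work in the coordinates of Theorem \ref{th:nf}. For $\ell_0$ in a fixed neighborhood of $1$, set
\[
\ell=\ell_0+r^2\sqrt d\,\hat\ell,\qquad X_j=r\,\hat\Gamma_j^{1/2}e^{-i\phi_j}.
\]
We call \emph{window} the set where $|\hat\ell|\le1$ and $\theta'\le\hat\Gamma_j\le1$ for all $j$. Divide the form and the Hamiltonian by $r^2$, and drop a constant. We obtain
\[
\beta\,\rd\hat\ell\wedge\rd\lambda+\sum\rd\hat\Gamma_j\wedge\rd\phi_j,\qquad\alpha(N+f)+R_2,\qquad\text{where }\alpha=\eta r^2,\ \ \beta=\eta^2\sqrt d .
\]
Here $R_2$ is $R_1/r^2$ in the new variables, and $N(\hat\ell,\hat\Gamma)$ is a polynomial of degree two with Hessian $M_d(\ell_0)$. The bounds on $\cA_d$ and Taylor's formula give
\[
f\lesssim r^2+\eta r^{-4}
\]
on the complex neighborhood of width $\theta'/2$ of the window. Note that $\eps\lesssim\beta\le\eta^2\sqrt2$.

We separate the rotations by means of the angles
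\[
\lambda'=\lambda+\phi_n,\qquad\phi'=(\phi_j-\phi_n)_{j<n},\qquad\psi=\phi_n.
\]
Their conjugate actions are $\beta\hat\ell$, $\Gamma'=(\hat\Gamma_j)_{j<n}$ and $\Theta=\sum\hat\Gamma_j-\beta\hat\ell$. Nothing depends on $\psi$, and $f$ does not depend on $\lambda'$. At fixed $\Theta$, the Hessian of $N$ in $\Gamma'$ is the restriction of $M_d(\ell_0)$ to $\{0\}\times\Pi$. Its Hessian in $(\hat\ell,\Gamma')$ is the restriction to $\RR\times\Pi$, up to $O(\beta)$. By Theorem \ref{th:nd}, both have bounded inverses.

\medskip\noindent\emph{Step 2: the secular angles.} Apply Theorem \ref{th:kam} to $\alpha(N+f)$, with $J'=\Gamma'$, $J''=(\hat\ell,\Theta)$ and cyclic variables $(\beta\lambda',\psi)$. The set $A$ is the window. We take for $\gamma\le\theta'/10$ a small constant depending on $\cE$ and $\theta'$. The hypothesis on $f$ holds if $r$ is small, and then $\eps$ is small.

Stop at the first index $j$ such that $\xi_j\le\exp(-\ln^2\eps)$. Then $2^j\le|\ln\eps|^4$, so that the widths of $\mathcal D_j$ exceed $\eps^{1/2}$ for small $\eps$. By (i), the gradient of $N_j$ in $(\hat\ell,\Gamma')$ is bi-Lipschitz on each slice $A_j\cap\{\Theta=\text{const}\}$, with constants independent of $\eps$.

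\medskip\noindent\emph{Step 3: all the angles.} We first control $R_2\circ\Phi_j$. By invariance we may take $\psi=0$. The angle $\lambda$ of Theorem \ref{th:per} is then $\lambda'+\tilde S$, where $\tilde S$ is holomorphic on $\mathcal D_j$ and real for real arguments. It is bounded by $O(1/\eps)$, since $S\lesssim1/\eps$ and $\gamma/\beta\lesssim1/\eps$. By Cauchy's inequality, $\im\tilde S\lesssim\eps^{3/2}$ at distance $O(\eps^3)$ from $A_j\times\TT^{n-1}$. On this thin domain, and for $|\im\lambda'|<\eps^4$, the function $R_2\circ\Phi_j$ is therefore holomorphic. By \eqref{c0},
\[
|\alpha f_j+R_2\circ\Phi_j|\le\eps^{4\nu}.
\]

Now apply Theorem \ref{th:kam} again, with its parameters $\alpha$ and $\gamma$ equal to $1$ and $\eps^4$. The variables are $J'=(\beta\hat\ell,\Gamma')$, $J''=\Theta$ and $\varphi=(\lambda',\phi')$. The integrable part is $\alpha N_j$, and the set of actions is the image of $A_j$. A width $\eps^4$ in $\beta\hat\ell$ is a width $O(\eps^3)$ in $\hat\ell$, so the domain is admissible. The second derivatives and the upper Lipschitz constant are $O(\gamma^{-1}\beta^{-2})\le\eps^{-4}$, where $\gamma$ is the constant of Step 2. The lower constant in \eqref{twist} is $\gtrsim\alpha\gtrsim r^2\eps^{1/2}$. So all the hypotheses hold for small $\eps$.

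The two applications remove sets of actions $(\hat\ell,\Gamma',\Theta)$ of measures at most $\gamma$ and $O(\eps^3)$. They move the actions by at most the same amounts, and $\Phi_j$ preserves the volume. Hence, for each $t$, the tori cover the window up to a proportion $O(\theta')$.

\medskip\noindent\emph{Step 4: the tori of $H$.} In the energy level, $\{t=0\}$ is an analytic cross-section. Each torus of Step 3 meets it along an analytic isotropic torus of dimension $n+1$, on which the return map is a translation. The return time is an analytic function of $\varphi$ alone, because of the rotational symmetry. The translation of $\varphi$ is Diophantine, so this function is analytically cohomologous to a constant. The orbits through the section torus thus form an analytic Lagrangian torus with a linear flow, whose quotient by the rotations has Diophantine frequencies.

On this torus $t$ turns forever, $\ell$ is constant up to $O(\eps^3)$, and $\eta^2\ell-|X|^2$ is constant. Recall that $U_d=\ell+O(|X|+\eta)$ and that $\Upsilon$ is $O(\eta)$-close to the identity. So we have a co-orbital torus, on which $d\,\fh$ varies by $O(r+\eta)$ and $|X|$ varies by $o(r)$ as $\eps\to0$. This gives the bounds of the theorem on any such torus which meets the shell.

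\medskip\noindent\emph{Step 5: measure.} Let $\rho_3>0$ be a small constant depending only on $\cE$. Cover $|\ell-1|\le2\rho_3$ by adjacent windows. The parts where some $\hat\Gamma_j<\theta'$ have relative measure $O(\theta')$. Integrating over $s$, we find that the tori cover $\{|\ell-1|\le2\rho_3,\ |X|\le r\}$ up to a proportion $O(\theta')$.

The map $\Upsilon$ preserves the Liouville measure, and the estimates recalled in Step 4 apply. We conclude that, in the original variables, the tori cover the thin shell
\[
\{H=E_\eps,\ \ |d\,\fh-1|\le\rho_3,\ \ |X|\le r/2\}
\]
up to a proportion $O(\theta')$. This holds for each $1/d\in\cE\cap[h,2h]$.

Let now $\theta>0$ be given. In the plane $(Z/\sqrt\eps,\zeta)$, the area of $\{h<\fh<2h\}$ is $\asymp\sqrt h$, and $\{\fh\in\cS\}$ is a compact set of zero area. So $\cS$ has a bounded open neighborhood $O_\cS$ such that $\{\fh\in O_\cS\}$ is a proportion at most $\theta/2$ of every shell. Take $\cE=[1/2,\infty)\setminus O_\cS$.

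The rest of $\cR_\eps(h,r)$ is covered by $O(1)$ thin shells, with $r$ multiplied by a constant. Each of them has measure $O(\meas\cR_\eps(h,r))$. It remains to choose $\theta'$ small compared with $\theta$, then $r_0$, and then $\eps_0$. \qed

\subsection{Proof of Theorem \ref{main2}}
Choose $\cE$ so that $[1/2,\infty)\setminus\cE$ has length at most $\theta/4$. We use Theorem \ref{th:per}. Fix the first integral $\eta^2\ell-|X|^2=\eta^2\ell_0$, with $\ell_0$ near $1$. This means that $\cC=1+\eps\mu h_0$, with $h_0=\ell_0/d$. In the variable $Y=e^{-i\lambda}X$, the reduced system has the form $\bom_Y$ and the Hamiltonian
\[
\cG(\ell_0+|Y|^2/\eta^2,\,0,\,Y,\,t).
\]
This function is holomorphic and $O(d^{-2})$ on a ball whose radius is a constant times $\eta$.

If we omit $R_1$, it is invariant under $Y\mapsto e^{i\tau}Y$. Its quadratic part is then $\eta^{-1}\partial_\ell\cG_0(\ell_0,t)|Y|^2$ plus a Hermitian form of size $O(\eta)$. So the linearized flow is unitary. Its period map is $T_0=e^{-i\vartheta}(\mathrm{Id}+O(\eta))$, where
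\[
\vartheta(\ell_0)=\eta^{-1}\big(\partial_\ell\cA_d(\ell_0,0)+O(\eta)\big).
\]
For $|Y|\le\eps^3$, both $R_1$ and the terms of higher order are $O(\eps^9)$. By variation of constants, the true period map on a ball of radius $\asymp\eps^3$ is $T_0+T_1$, with $T_1\lesssim\eps^6$ and $\rd T_1\lesssim\eps^3$.

Suppose that $\dist(\vartheta,\pi\ZZ)\ge C_1\eta$, with $C_1$ large. Then $(\mathrm{Id}-T_0)^{-1}\lesssim1/\eta$, and the contraction principle gives a fixed point $Y=O(\eps^6/\eta)$. It depends analytically on $\ell_0$.

The complexification of $T_0$ has two unitary blocks, whose spectra lie at a distance $\gtrsim\eta$ from each other. The Hermitian form $i\bom_Y(v,\bar v)$ is definite on each block. It remains definite on the two corresponding spectral subspaces of a symplectic perturbation of size $O(\eps^3)$, and this perturbation preserves it. Hence the fixed point is elliptic. Its orbit under the flow and the rotations is a co-orbital 2-torus. The announced bounds follow from Theorems \ref{th:av} and \ref{th:per}.

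By Theorem \ref{th:nd}, $|\vartheta'|\asymp1/(\eta d)$. So the condition on $\vartheta$ excludes a proportion $O(\eta)$ of the values $\ell_0$. Over one period, $\lambda$ advances by $\vartheta+O(\eps)$. This is a non-constant analytic function of $\ell_0$ on every complete interval of admissible values. After removing the two extreme intervals and a countable set, the frequencies are therefore independent. We conclude by covering $\cE\cap[h,2h]$ with $O(1)$ neighborhoods of levels $1/d$. \qed

\section{Extensions, comments and prospects}\label{sec:com}

The exponent $1/3$ in \eqref{range} is the natural limit of the horseshoe region. Indeed, far from conjunction $|a_1-a_2|\asymp\sqrt{\eps h}$. For quasi-circular orbits with $|a_1-a_2|\gg\eps^{1/3}$, Hill's stability criterion forbids any exchange of the orbits \citep{MB,Gl}.

We do not know whether the logarithm can be removed. The following heuristic argument suggests that it cannot. An encounter should change $\ell$ by about $e^{-c/\eta}$, and the phase $\vartheta$ amplifies this change by a factor $1/(\eta d)$. Resonances should then overlap when $1/\eta$ is small compared with $|\ln\eps|$. A proof would require lower bounds on exponentially small terms.

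The Diophantine condition of Theorem \ref{main} concerns the system reduced by the rotations. We do not claim that the remaining frequency is rationally independent of the others. Our tori also stay away from the separatrix, so that the thin layer studied by \cite{NPR} belongs to the set we discard.

Finally, our constants are not explicit. Janus and Epimetheus have a small $\eta$, and eccentricities which are small compared with their minimal distance. To decide whether their actual parameters fall within such a theorem would require quantitative estimates.

\appendix
\section{Proofs}\label{app}

\subsection{Lemma \ref{lem:K}: Estimates on $K$}
Put $\delta=|\Lambda_1-m_1|+|\Lambda_2-m_2|+|x|$. In its own plane, planet $j$ has position $u_j=e^{i\lambda_j}(1+O(\delta))$. The holomorphic extension of $\bar u_j$ is $e^{-i\lambda_j}(1+O(\delta))$. By \eqref{scal},
\[
\|\br_1-\br_2\|^2=D^2\big(1+O(\delta/|D|)\big)\qquad\text{for }\delta\le|D|.
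\]
Hence there is $c>0$ such that $P$ is holomorphic and $O(1/|D|)$ for $\delta\le2c|D|$. Its derivatives in $(\Lambda,x)$ are then $O(1/|D|^2)$ for $\delta\le c|D|$.

On $\{U_d=1\}$ we have $|p|\le1$ and $D\ge d/(1+d)\ge d/3$. So for small $\rho$ we have $d\lesssim|D|\lesssim1$ on $\cU_\rho$, which gives the properties of $w$. On the same domain $x\lesssim\rho d$ and $\Lambda_j-m_j\lesssim\eta d$, so that $\delta\le c|D|$. The mean value theorem gives the bounds on $V_d-d\,W$ and on $K_2=V_d-d\,P$.

Finally,
\[
H_K=-\tfrac12+(L-1)-\tfrac32\big((L-1)^2+Z^2/\mu\big)+O(|L-1|^3+|Z|^3).
\]
Subtracting $-\frac12+(L-1)$ and dividing by $\kappa\eta$ gives $-p^2+K_1$, with the stated bound. \qed

\subsection{Theorem \ref{th:av}: First Averaging Theorem}
Let $\|f\|=\sup|f|/w$. Since $|\nabla\ln w|\lesssim1$, Cauchy's inequalities hold for this norm, up to a constant factor. Consider $I+\eta(g+f)$, where $g$ is independent of $\lambda$, $\nabla g\lesssim1$, and $f$ has zero mean in $\lambda$. By Lemma \ref{lem:K}, the initial Hamiltonian has this form on $\cU_{7\rho/8}$, with $\|f\|\lesssim1$.

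Let $\chi$ be the solution of zero mean of $\partial_\lambda\chi=\eta f$, and let $\Phi^\tau$ be its flow. After a loss of width $\sigma$, this flow moves points by $O(\eta\|f\|w/\sigma)$, provided that $\eta\|f\|/\sigma^2$ is small. The new Hamiltonian is $I+\eta(g+f_+)$, where
\[
f_+=g\circ\Phi^1-g+\int_0^1(f\circ\Phi^1-f\circ\Phi^\tau)\,\rd\tau,\qquad
\|f_+\|\lesssim\frac\eta\sigma\Big(1+\frac{\|f\|}\sigma\Big)\|f\| .
\]
We add the mean of $f_+$ to $g$, and repeat.

A first step with $\sigma=\rho/8$ gives $\|f_+\|\lesssim\eta$. We then perform $\lfloor\rho/(8B\eta)\rfloor$ steps with $\sigma=B\eta$, where $B$ is a large constant. By induction, each of them divides $\|f\|$ by at least $2$. Indeed, the corrections to $g$ form a geometric series of total norm $O(\eta)$. So they change $\nabla g$ by $O(1)$ only, and both $\eta/\sigma$ and $\eta\|f\|/\sigma^2$ remain small.

The total displacement is $O(\eta)$, and the last remainder is $O(e^{-c_1/\eta})$. The function $K_3$ is the mean of $K_2$ plus the corrections to $g$. All the functions $\chi$ are invariant under the rotations, which gives the remaining assertions. \qed

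\subsection{Theorem \ref{th:per}: Time-periodic Reduction}
We have $|\nabla U_d|\gtrsim1$ wherever $U_d$ is close enough to $1$. For $d$ bounded away from $0$, this follows from compactness. For small $d$, either $|p|\ge1/2$, or $D\asymp d$ and $|\partial_qU_d|\asymp1$. The same alternative shows that
\[
\operatorname{length}\Sigma_d\asymp1/d,\qquad\oint_{\Sigma_d}w\,\rd s\asymp1,
\]
because $\rd s\lesssim|\rd q|$ where $|p|\ge1/2$, and the rest of the curve has bounded length.

The function $U_d$ is holomorphic and bounded on $\cU_\rho$. So $\Sigma_d$ has bounded curvature $\varkappa(s)$, and a tubular neighborhood of fixed width. Orient $\Sigma_d$ counterclockwise. Let $u$ be the distance along the outer normal, and put $v=u+\varkappa u^2/2$. Then $\rd p\wedge\rd q=\rd v\wedge\rd s$, and $\partial_vU_d\asymp1$.

The energy equation reads
\[
\ell=U_d+(\overline V_d-d\,W)-K_1-K_3-R .
\]
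For real $s$ and $|\ell-1|,|X|,|\im\lambda|<\rho_1$, the implicit function theorem gives a unique small holomorphic solution $v=F(\ell,\lambda,X,s)$. Let $\bar F$ be the solution when $R$ is omitted, and $F^0$ the solution when $K_1$ and $K_3$ are omitted too. The terms of these two equations which depend on $X$ are $O(w)$. Therefore
\begin{gather*}
F-\bar F\lesssim e^{-c_1/\eta},\qquad\bar F-F^0\lesssim\eta(d+w),\\
\bar F-\bar F|_{X=0}\lesssim w,\qquad F^0-F^0|_{X=0}\lesssim w .
\end{gather*}
Moreover $\oint F^0\,\rd s=\cA_d(\ell,X)-\cA_d(1,0)$. This gives the holomorphic extension of $\cA_d$ and its bounds.

The orbits are the characteristics of the symplectic form restricted to the energy level. After multiplication by $\eta$, this restriction is
\[
\eta^2\rd\ell\wedge\rd\lambda+\bom_X+\rd(\eta F)\wedge\rd s .
\]
Define $t$ by $\rd t=-w\,\rd s/\oint w\,\rd s$, with $w$ evaluated on $\Sigma_d$. Then $|\rd s/\rd t|\asymp1/w\lesssim d^{-2}$, and the characteristics are the solutions of the Hamiltonian $\eta F\,|\rd s/\rd t|$. We split it according to
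\[
F=\bar F|_{X=0}+(\bar F-\bar F|_{X=0})+(F-\bar F),
\]
and we add the constant $\cA_d(1,0)$ to $\cG_0$. All the bounds follow.

The energy equation also gives $U_d=\ell+O(|X|+\eta)$. The assertion on the Liouville measure holds because the derivative in $v$ of its right-hand side is $\asymp1$. \qed

\subsection{Theorem \ref{th:nd}: Non-degeneracy}
By Rellich's theorem \citep[Chapter II, \S6]{Ka}, a real-analytic family of Hermitian matrices on an interval has real-analytic eigenvalues and orthonormal eigenvectors. So the divisors in (N1) and the determinants in (N2) are analytic on $(1/2,3/2)$ and on $(3/2,\infty)$. We show that they do not vanish for large $h$, nor for $h$ slightly below $3/2$. The set $\cS$, made of their zeros and of the points $1/2$ and $3/2$, is then countable and compact.

\medskip\noindent\emph{Horseshoes: the limit $d\to0$.} Put
\[
e=\tfrac2{\sqrt3}\big|\sqrt{m_2}X_1-\sqrt{m_1}X_2\big|,\qquad\iota=\tfrac2{\sqrt3}|X_3|,
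\]
with $\iota=0$ in the planar problem. To first order in the eccentricities,
\[
u_j=a_je^{i\lambda_j}\big(1-e_j\cos(\lambda_j-\varpi_j)+2ie_j\sin(\lambda_j-\varpi_j)\big).
\]
By \eqref{scal}, for fixed $q$ and $d\to0$, the function $\overline V_d$ tends to
\[
\overline V_0=\frac1{2\pi}\int_0^{2\pi}\frac{\rd y}{\sqrt{(q+2e\sin y)^2+e^2\cos^2y+\iota^2\sin^2(y+\phi)}} .
\]
Here $\phi$ is the difference of the arguments of $\sqrt{m_2}X_1-\sqrt{m_1}X_2$ and $X_3$. This is the averaged potential of Hill's problem \citep[see][]{HP,Na}. The limit is the same at the other end $\zeta=2\pi$, as the substitution $(q,y)\mapsto(-q,y+\pi)$ shows.

Write $\mathsf a=2e\sin y$ and $\mathsf b=e^2\cos^2y+\iota^2\sin^2(y+\phi)$, and denote the mean over $y$ by $\langle\cdot\rangle$. Then $\overline V_0=q^{-1}+v_2q^{-3}+v_4q^{-5}+\cdots$, where
\begin{align*}
v_2&=\langle\mathsf a^2-\tfrac12\mathsf b\rangle=\tfrac14(7e^2-\iota^2),\\
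v_4&=\langle\mathsf a^4-3\mathsf a^2\mathsf b+\tfrac38\mathsf b^2\rangle
=\tfrac1{64}\big(297e^4-180e^2\iota^2+9\iota^4-102e^2\iota^2\cos2\phi\big).
\end{align*}
The solution of $\overline V_0=z$ is
\[
q(z,X)=z^{-1}+v_2z+(v_4-2v_2^2)z^3+\cdots .
\]

We have $\cA_d=2\int(\ell-\overline V_d)_+^{1/2}\rd q$ and $\overline V_d-d\,W\lesssim w$. By dominated convergence, for real arguments, $d\,\cA_d(\ell,0)\to4\pi\sqrt\ell$. Likewise, $\cA_d(\ell,X)-\cA_d(\ell,0)$ tends to the sum of the contributions of the two ends, which is
\begin{multline*}
-2\int_{-\sqrt\ell}^{\sqrt\ell}\Big(q(\ell-p^2,X)-\frac1{\ell-p^2}\Big)\rd p
=-\frac83\ell^{3/2}v_2-\frac{64}{35}\ell^{7/2}(v_4-2v_2^2)+O(|X|^6)\\
=-\frac23\ell^{3/2}(7e^2-\iota^2)+\frac{\ell^{7/2}}{35}\big(95e^4+68e^2\iota^2-\iota^4+102e^2\iota^2\cos2\phi\big)+O(|X|^6).
\end{multline*}
By the bounds of Theorem \ref{th:per} and Vitali's theorem, the derivatives converge as well.

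The limit frequencies are proportional to $(7,-1,0)$, or to $(7,0)$ if $n=2$. They satisfy (N1). The limit torsion is proportional to $95e^4+68e^2\iota^2-\iota^4$. As a quadratic form in $(e^2,\iota^2)$, it is non-degenerate, and so is $95e^4$ when $n=2$. The actions which correspond to $e^2$ and $\iota^2$ are linear coordinates on $\Pi$.

In $M_d(1)$, the first entry tends to $(4\pi\sqrt\ell)''|_{\ell=1}=-\pi$, and the mixed entries are $O(\sqrt d)$. Hence the three restrictions of $M_d(1)$ have invertible limits. By \eqref{scale}, all the large levels are non-degenerate.

This also proves the uniformity at $\ell_0=1$, since the set $\{d:1/d\in\cE\}\cup\{0\}$ is compact. Cauchy's inequalities extend it to $\ell_0$ near $1$.

\medskip\noindent\emph{Tadpoles: the limit $\delta=3/2-h\to0^+$.} By symmetry it is enough to treat the component around $L_4$. Let $\overline V_1=W+V^{(2)}+V^{(4)}+\cdots$ be the expansion in $X$. With $c=\cos\zeta$,
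\[
V^{(2)}=-\tfrac23\Big(\mathsf A\,(m_2|X_1|^2+m_1|X_2|^2)+2\sqrt\mu\,\re(\mathsf B\,X_1\bar X_2)+\mathsf C\,|X_3|^2\Big),
\]
where
\[
\mathsf A=-c-\frac{9+5c}{4D^3},\qquad\mathsf B=e^{-2i\zeta}+\frac{e^{-2i\zeta}+18e^{-i\zeta}+9}{8D^3},\qquad\mathsf C=\frac c2\Big(\frac1{D^3}-1\Big).
\]
The coefficients $\mathsf A$ and $\mathsf B$ are those of \cite{RP} and \citet[Section 4.3]{NPR}, after cancellation of a factor $D^2$. The terms $\|\tilde\br_j\|^2$ of $P$ do not contribute, since their means depend only on $\Lambda_j$. The coefficient $\mathsf C$ follows from \eqref{scal}, by which the mean scalar product on two circular orbits is $c\,(1-|x_3|^2/(2\mu))$ to this order.

At $\zeta=\pi$ we have $\mathsf A=\mathsf B=7/8$ and $\mathsf C=7/16$. So the matrix $\mathsf M$ of $V^{(2)}(\pi)$ is real, with eigenvalues proportional to $(2,0,1)$. If $n=2$, the last coordinate is dropped.

Write $[f]=\int f\,(h-W)^{-1/2}\rd\zeta$, the integral being taken between the turning points, and put $T=[1]$. Since $[f]$ is the derivative in $h$ of the integral of $f$ over $\{p^2+W\le h\}$,
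\begin{equation}\label{exp}
\cA(h,X)=\cA(h,0)-[V^{(2)}]-[V^{(4)}]+\tfrac12\partial_h\big[(V^{(2)})^2\big]+O(|X|^6),\qquad\partial_h\cA(h,0)=T.
\end{equation}
For analytic $f$ we have
\begin{equation}\label{asy}
\begin{gathered}
T\asymp|\ln\delta|,\qquad T'\asymp1/\delta,\\
[f]=f(\pi)T+O(1),\qquad\partial_h[f]=f(\pi)T'+O(|\ln\delta|).
\end{gathered}
\end{equation}
To see this, write $W=3/2-u^2$ near $\pi$, and substitute $u=\sqrt{\delta+y^2}$. The singular part of $[f]$ becomes $\int\tilde f(u)\,u^{-1}\rd y$, with $\tilde f$ analytic. Then split $\tilde f(u)=\tilde f(0)+u\tilde f_1(u)$. The first term is explicit. The second is bounded, and its derivative in $\delta$ is $O(\int\rd y/u)=O(|\ln\delta|)$.

It follows that $g/T$ tends to a non-zero multiple of $(2,0,1)$. The only divisor in (N1) which vanishes at this vector is $g_1+g_2-2g_3$. It equals
\[
\tfrac23[\mathsf A-2\mathsf C]=-\tfrac32\big[(1+c)/D^3\big]\ne0 .
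\]
So (N1) holds for small $\delta$.

Now express $\mathsf M$ in an orthonormal eigenbasis of $[V^{(2)}]$. It has diagonal entries $\mathsf m_j$, and one off-diagonal entry $b$, in position $(1,2)$. As $\delta\to0$, the vector $\mathsf m$ tends to a non-zero multiple of $(2,0,1)$, and $b\to0$. We claim that
\begin{equation}\label{b}
|b|\gtrsim1/T .
\end{equation}

Take $D$ as the variable of integration. Then $\sin\zeta\,\rd\zeta=D\,\rd D$ and $W=D^{-1}-1+D^2/2$. Put $\{f\}=\int f\,(h-W)^{-1/2}\rd D$. Since $\im\mathsf B=-\sin\zeta\,\big(2c+(c+9)/(4D^3)\big)$, we get
\[
-[\im\mathsf B]=\big\{2D-D^3+\tfrac52D^{-2}-\tfrac18\big\}.
\]
Integrating the derivatives of $\sqrt{h-W}$ and of $D^2\sqrt{h-W}$ gives $\{D^{-2}\}=\{D\}$ and $\{D^3\}=\{\frac43(h+1)D-1\}$. Therefore
\[
-[\im\mathsf B]=\big\{\tfrac16(19-8h)D+\tfrac78\big\}\gtrsim1 .
\]
The upper $2\times2$ block of $\mathsf M$ is real and not scalar. So the imaginary part of the commutator of $\mathsf M$ and $[V^{(2)}]$ has norm $\gtrsim1$. In the eigenbasis, the non-zero entries of this commutator have modulus $|b|\,|g_1-g_2|\lesssim|b|\,T$. This proves \eqref{b}.

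By \eqref{exp} and \eqref{asy},
\[
g_j'=-T'\mathsf m_j+O(|\ln\delta|),\qquad
2Q_h(\Gamma)=T'\big((\mathsf m\cdot\Gamma)^2+2|b|^2\Gamma_1\Gamma_2\big)+O(|\ln\delta|)\,|\Gamma|^2 .
\]
So the Hessian form of $\cN$, evaluated on $(y,\Gamma)$ and divided by $T'$, is
\[
(y-\mathsf m\cdot\Gamma)^2+2|b|^2\Gamma_1\Gamma_2
\]
up to an error $O(\delta|\ln\delta|)$ in the coefficients. In the coordinates $y$ and $(\Gamma_j)_{j<n}$, the determinants of the restrictions of this form are
\[
\begin{array}{c|ccc}
&\RR\times\{0\}&\{0\}\times\Pi&\RR\times\Pi\\\hline
n=2&1&(\mathsf m_1-\mathsf m_2)^2-2|b|^2&-2|b|^2\\
n=3&1&-|b|^2\big(2(\mathsf m_1-\mathsf m_3)(\mathsf m_2-\mathsf m_3)+|b|^2\big)&-|b|^4
\end{array}
\]
By \eqref{b}, all of them are $\gtrsim|\ln\delta|^{-4}$ in modulus, which dominates the error. Hence (N2) holds for small $\delta$. \qed

\subsection{Theorem \ref{th:nf}: Second Averaging Theorem}
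Let $\chi$ be the primitive in $t$, vanishing at $t=0$, of $\eta(\cG_0+\cG_1)$ minus its time average. Its flow preserves $\ell$. It moves $X$ by $O(\eta)$, and $\lambda$ by $O(\eta^{-1}d^{-2})=O(1/\eps)$. Since $\cG_0$ is constant along this flow, \eqref{lie} changes $\cG-R_1$ into $\eta(\cA_d+O(\eta))$.

By rotational invariance, each monomial of $\cA_d$ has the same degree in $X$ and in $\bar X$. By (N1), the eigenvalues of the quadratic part are uniformly separated. So a unitary map, holomorphic in $\ell$ near $1$, diagonalizes this part. It is the product of a constant unitary map and of the time-one flow of a Hermitian form depending on $\ell$.

The quartic monomials which are not functions of $\Gamma$ have divisors covered by (N1). A Lie transformation with a bounded, invariant, quartic generating function removes them. What remains is $\cN_d+O(|X|^6)$. The last two flows move $\lambda$ by $O(\eta^{-2})=O(1/\eps)$. All the generating functions are independent of $\lambda$ and invariant under the rotations, which gives the other assertions. \qed

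\subsection{Theorem \ref{th:kam}: The KAM iteration}
In this proof the constants depend only on $k$ and $k'$. Put
\[
b=6k+k'+3,\qquad a=b+5,\qquad K_j=\gamma_j^{-3}.
\]
We choose $\nu$ large, and then $\gamma_*$ small. We then have $\xi_j\le\gamma_j^\nu$ and $\exp(-\gamma_j^{-2}/32)\le\xi_j$ for all $j$. Assume that (i) holds at step $j$, and put $\omega_j=\partial_{J'}N_j$. Define
\[
A_{j+1}=\big\{J\in A_j:\ \dist(\alpha m\cdot\omega_j(J),2\pi\ZZ)\ge\alpha\gamma_j^b\ \text{ for }0<|m|\le K_j\big\}.
\]

\emph{Measure.} On a slice $J''=\text{const}$ of $A_j$, the map $\omega_j$ has a $(2/\gamma)$-Lipschitz inverse. Its image has diameter $O(\gamma^{-2})$. Each $m$ excludes from this image $O(1+\alpha|m|\gamma^{-2})$ slabs of width $O(\gamma_j^b/|m|)$. Their total measure is $O(\gamma_j^b\gamma^{-2k})$. We sum over $m$, pull back by $\omega_j$ and integrate over $J''$. This gives
\[
\meas(A_j\setminus A_{j+1})\lesssim\gamma_j^{b-6k-k'}=\gamma_j^3,
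\]
so that $\meas(A\setminus A_\infty)\le\gamma$.

\emph{Iterative step.} Let $\bar f_j(J)$ be the mean of $f_j$ over $(\varphi,t)$. Let $g=\sum_{|m|\le K_j}g_m(J,t)e^{im\cdot\varphi}$ be the Fourier truncation of $f_j-\bar f_j$. The equation
\[
\partial_t\chi+\alpha\,\omega_j\cdot\partial_\varphi\chi=\alpha g
\]
has the periodic solution with Fourier coefficients $\chi_0=\alpha\int_0^tg_0$ and
\[
\chi_m(J,t)=\frac{\alpha}{e^{i\alpha m\cdot\omega_j}-1}\int_0^1e^{i\alpha m\cdot\omega_j\tau}\,g_m(J,t+\tau)\,\rd\tau\qquad(m\ne0).
\]
On the complex ball of radius $\gamma_j^a$ around a point of $A_{j+1}$, the function $m\cdot\omega_j$ varies by $O(\gamma_j^{a-4})=O(\gamma_j^{b+1})$. So the denominator is $\gtrsim\alpha\gamma_j^b$ in modulus, and the exponential is bounded. The factor $\alpha$ cancels. After a loss $\gamma_j/16$ in the angles, $\chi\lesssim\xi_j\gamma_j^{-b-k}$.

By \eqref{lie}, the Lie transformation $\Phi$ of $\chi$ gives the Hamiltonian $\alpha(N_{j+1}+f_{j+1})$, where $N_{j+1}=N_j+\bar f_j$ and
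\[
f_{j+1}=(f_j-\bar f_j-g)+(f_j\circ\Phi-f_j)-\int_0^1(g\circ\Phi^\tau-g)\,\rd\tau .
\]
From $\mathcal D_j$ to $\mathcal D_{j+1}$ we lose at least $\gamma_j^a/2$ in the actions, and $\gamma_j/4$ in the angles. The first term of $f_{j+1}$ is $O(\xi_j\gamma_j^{-k}e^{-K_j\gamma_j/32})=O(\xi_j^2\gamma_j^{-k})$. Cauchy's inequalities give an exponent $a'$, independent of $\nu$, such that on $\mathcal D_{j+1}$
\[
|\Phi^\tau-\mathrm{id}|\le\xi_j\gamma_j^{-a'},\qquad|f_{j+1}|\le\xi_j^2\gamma_j^{-a'},\qquad|\partial^2\bar f_j|\le\xi_j\gamma_j^{-a'}.
\]
The last bound also holds for the Lipschitz constant of $\nabla\bar f_j$ on $A_j$. For this we use the mean value theorem for points at distance less than $\gamma_j^a/2$, and the bound on $\nabla\bar f_j$ for the other pairs.

For large $\nu$ we have $\xi_j^2\gamma_j^{-a'}\le\xi_{j+1}$ and $\xi_j\gamma_j^{-a'}\le\gamma_j^{a+3}$. This proves (i) at step $j+1$, with $\Phi_{j+1}=\Phi_j\circ\Phi$.

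\emph{Convergence.} On $\mathcal D_{j+1}$ we have $\Phi_{j+1}-\Phi_j\lesssim\gamma_j^3$. So $\Phi_j$ converges uniformly for $J\in A_\infty$ and $|\im\varphi|<\gamma/2$, to a map which is $O(\gamma^3)$-close to the identity. For each $J$ the limit is therefore an analytic embedding, and it is Lagrangian as a $C^1$ limit of Lagrangian embeddings.

The gradients $\nabla N_j$ converge on $A_\infty$. The images under $\Phi_j$ of the linear motions of $\alpha N_j$ solve the equations of $\alpha(N+f)$, up to an error which tends to $0$. Hence their limits are solutions. Put $\omega_\infty=\alpha\lim\omega_j$. Since $K_j|\omega_\infty-\alpha\omega_j|\le\alpha\gamma_j^b/2$, we have $\dist(m\cdot\omega_\infty,2\pi\ZZ)\ge\alpha\gamma_j^b/2$ for $0<|m|\le K_j$. This gives the Diophantine condition, with $\tau=b/3$.

Finally, let $\psi\in\TT^{k'}$ and fix $t$. The sets $\Phi_j(A_\infty\times\TT^{k+k'})$ all have measure $(2\pi)^{k+k'}\meas A_\infty$. Any neighborhood of the compact limit set contains them for large $j$. So the limit set has at least the same measure. \qed

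\begin{thebibliography}{}

\bibitem[Arnol'd(1963a)]{Ar1}
Arnol'd, V.~I. (1963a). Proof of a theorem of A.~N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian. \emph{Russian Math. Surveys}, 18(5):9--36.

\bibitem[Arnol'd(1963b)]{Ar2}
Arnol'd, V.~I. (1963b). Small denominators and problems of stability of motion in classical and celestial mechanics. \emph{Russian Math. Surveys}, 18(6):85--191.

\bibitem[Baldom\'a et~al.(2023)]{BGG}
Baldom\'a, I., Giralt, M., and Guardia, M. (2023). Coorbital homoclinic and chaotic dynamics in the restricted 3-body problem. arXiv:2312.13819.

\bibitem[Brown(1911)]{Br}
Brown, E.~W. (1911). On a new family of periodic orbits in the problem of three bodies. \emph{MNRAS}, 71:438--454.

\bibitem[Chierchia and Pinzari(2010)]{CP1}
Chierchia, L. and Pinzari, G. (2010). Properly-degenerate KAM theory (following V.~I. Arnold). \emph{Discrete Contin. Dyn. Syst. Ser. S}, 3:545--578.

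\bibitem[Chierchia and Pinzari(2011)]{CP2}
Chierchia, L. and Pinzari, G. (2011). The planetary $N$-body problem: symplectic foliation, reductions and invariant tori. \emph{Invent. Math.}, 186:1--77.

\bibitem[Cors and Hall(2003)]{CH}
Cors, J.~M. and Hall, G.~R. (2003). Coorbital periodic orbits in the three body problem. \emph{SIAM J. Appl. Dyn. Syst.}, 2:219--237.

\bibitem[Cors et~al.(2019)]{CPY}
Cors, J.~M., Palaci\'an, J.~F., and Yanguas, P. (2019). On co-orbital quasi-periodic motion in the three-body problem. \emph{SIAM J. Appl. Dyn. Syst.}, 18:334--353.

\bibitem[Dermott and Murray(1981)]{DM}
Dermott, S.~F. and Murray, C.~D. (1981). The dynamics of tadpole and horseshoe orbits, I and II. \emph{Icarus}, 48:1--22.

\bibitem[F\'ejoz(2004)]{Fe}
F\'ejoz, J. (2004). D\'emonstration du th\'eor\`eme d'Arnold sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman). \emph{Ergodic Theory Dynam. Systems}, 24:1521--1582.

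\bibitem[Gladman(1993)]{Gl}
Gladman, B. (1993). Dynamics of systems of two close planets. \emph{Icarus}, 106:247--263.

\bibitem[H\'enon and Petit(1986)]{HP}
H\'enon, M. and Petit, J.-M. (1986). Series expansions for encounter-type solutions of Hill's problem. \emph{Celest. Mech.}, 38:67--100.

\bibitem[Kato(1976)]{Ka}
Kato, T. (1976). \emph{Perturbation Theory for Linear Operators}. Springer, second edition.

\bibitem[Leontovich(1962)]{Le}
Leontovich, A.~M. (1962). On the stability of the Lagrange periodic solutions of the restricted problem of three bodies. \emph{Dokl. Akad. Nauk SSSR}, 143:525--528.

\bibitem[Marchal and Bozis(1982)]{MB}
Marchal, C. and Bozis, G. (1982). Hill stability and distance curves for the general three-body problem. \emph{Celest. Mech.}, 26:311--333.

\bibitem[Namouni(1999)]{Na}
Namouni, F. (1999). Secular interactions of coorbiting objects. \emph{Icarus}, 137:293--314.

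\bibitem[Neishtadt(1984)]{Ne}
Neishtadt, A.~I. (1984). The separation of motions in systems with rapidly rotating phase. \emph{J. Appl. Math. Mech.}, 48:133--139.

\bibitem[Niederman et~al.(2020)]{NPR}
Niederman, L., Pousse, A., and Robutel, P. (2020). On the co-orbital motion in the three-body problem: existence of quasi-periodic horseshoe-shaped orbits. \emph{Comm. Math. Phys.}, 377:551--612. arXiv:1806.07262.

\bibitem[Pousse and Alessi(2021)]{PA}
Pousse, A. and Alessi, E.~M. (2021). Revisiting the averaged problem in the case of mean-motion resonances in the restricted three-body problem. arXiv:2106.14810.

\bibitem[Prieur and Robutel(2026)]{PR}
Prieur, A. and Robutel, P. (2026). Marchal's family of periodic orbits. I: Stability of inclined co-orbital planetary systems. arXiv:2604.00623.

\bibitem[Robutel et~al.(2016)]{RNP}
Robutel, P., Niederman, L., and Pousse, A. (2016). Rigorous treatment of the averaging process for co-orbital motions in the planetary problem. \emph{Comput. Appl. Math.}, 35:675--699.

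\bibitem[Robutel and Pousse(2013)]{RP}
Robutel, P. and Pousse, A. (2013). On the co-orbital motion of two planets in quasi-circular orbits. \emph{Celest. Mech. Dyn. Astron.}, 117:17--40.

\bibitem[Yoder et~al.(1983)]{YCSY}
Yoder, C.~F., Colombo, G., Synnott, S.~P., and Yoder, K.~A. (1983). Theory of motion of Saturn's coorbiting satellites. \emph{Icarus}, 53:431--443.

\end{thebibliography}

\end{document}
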